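\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\def\pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\ii{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On spherical codes built one latitude at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every fixed acute angle $\theta$ there are spherical codes in dimension $d$ that exceed the covering bound by a factor $(c_\theta-o(1))\,d\log d$, where $c_\theta\ge e/4$ for all $\theta$, $c_{\pi/3}>5/6$, and $c_\theta\to1$ as $\theta\to0$. The best previous constant, due to Campos, Jenssen, Michelen, and Sahasrabudhe, was $1/2$ for every angle. In particular, the lower bound on the kissing number in high dimensions increases by a factor of $1.67$.
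\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kissing numbers}

Let $K(d)$ denote the kissing number of $\R^d$: the largest number of unit balls with disjoint interiors that are all tangent to one further unit ball. Chabauty~\cite{Cha}, Shannon~\cite{Sha}, and Wyner~\cite{Wyn} observed that in a maximal configuration the caps of angular radius $\pi/3$ around the points of tangency cover the sphere. Comparing areas gives
\[
K(d)\ge(1+o(1))\sqrt{\frac{3\pi d}{8}}\left(\frac2{\sqrt3}\right)^d .
\]
Jenssen, Joos, and Perkins~\cite{JJP} gained a factor of order $d$ over this bound, and Gil Fern\'andez, Kim, Liu, and Pikhurko~\cite{GKLP} improved their constant. Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} then raised the gain to $\frac12 d\log d$, which is the best result we know of. The upper bound of Kabatyanskii and Levenshtein~\cite{KL} and its recent improvements (see~\cite{Sal}) are exponentially larger.

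Our first result replaces the constant $\frac12$ by $27\sqrt3/56=.835\ldots$.

\begin{theorem}\label{thmKiss}
As $d\to\infty$,
\[
K(d)\ge(1+o(1))\,\frac{81}{56}\sqrt{\frac\pi8}\cdot d^{3/2}\log d\cdot\left(\frac2{\sqrt3}\right)^d .
\]
\end{theorem}

The leading constant is about $.906$, compared with about $.543$ in~\cite{CJMS}.

\subsection{Spherical codes}

A \emph{spherical code} of angle $\theta$ is a subset of the unit sphere $S_{d-1}\subset\R^d$ in which distinct points have inner product at most $\cos\theta$. Write $A(d,\theta)$ for the largest size of such a code, so that $K(d)=A(d,\pi/3)$. Throughout, $\theta\in(0,\pi/2)$ is fixed and logarithms are natural.

A cap of angular radius $\phi$ in $S_{d-1}$ has normalized area
\begin{equation}\label{eqCap}
s_d(\phi)=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\int_0^\phi\sin^{d-2}t\,dt
=(1+o(1))\frac{\sin^{d-1}\phi}{\sqrt{2\pi d}\,\cos\phi},
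\end{equation}
where the estimate is uniform for $\phi$ in compact subsets of $(0,\pi/2)$. The covering argument gives $A(d,\theta)\ge1/s_d(\theta)$. The main theorem of~\cite{JJP} is that $A(d,\theta)=\Omega(d/s_d(\theta))$, and \cite[Theorem~1.2]{CJMS} states that
\begin{equation}\label{eqCJMS}
A(d,\theta)\ge\left(\frac12-o(1)\right)\frac{d\log d}{s_d(\theta)} .
\end{equation}
We improve on~\eqref{eqCJMS} at every acute angle.

\begin{theorem}\label{thmCodes}
For every fixed $\theta\in(0,\pi/2)$,
\[
A(d,\theta)\ge(c_\theta-o(1))\frac{d\log d}{s_d(\theta)}
\]
as $d\to\infty$, where
\begin{equation}\label{eqC}
c_\theta=\max\left\{\cos\frac\theta2\cdot\left(1-\frac17\sin^2\frac\theta2\right),\ \frac e4\right\}.
\end{equation}
\end{theorem}

The gain over~\eqref{eqCJMS} is always at least $e/2=1.359\ldots$, and it tends to $2$ as $\theta\to0$. The first term in~\eqref{eqC} is the larger one for $\theta\le86^\circ$. Theorem~\ref{thmKiss} is the case $\theta=\pi/3$.

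\subsection{On the missing factor of two}

By the non-rigorous replica method, Parisi and Zamponi~\cite{PZ} predicted that the densest amorphous sphere packings of $\R^d$ exceed the covering bound by a factor $(1+o(1))\,d\log d$. The natural target in Theorem~\ref{thmCodes} is therefore the constant $1$. It is noted in~\cite{CJMS} that the missing factor of two would follow from doubling their bound on the independence number of graphs with small codegrees. The corresponding improvement of Shearer's theorem~\cite{She} on triangle-free graphs is a well-known open problem.

Theorem~\ref{thmCodes} recovers this factor up to an error $O(\theta^2)$, using the geometry of the sphere in place of such a result. We do not reach the constant $1$ at any fixed angle, nor do we improve the order $d\log d$. Indeed, Theorem~\ref{thmMass} below shows that no choice of the parameters in our construction gives the constant $1$.

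\subsection{Method of proof}

Suppose that codewords are added at random, one at a time. Call the expected number of earlier codewords within angle $\theta$ of a given location its \emph{load}. Heuristically, a location of load $\Lambda$ is free with probability $e^{-\Lambda}$, and there are about $d^{d/2}$ essentially different locations. So the process can continue until the load reaches $\frac12d\log d$, which accounts for~\eqref{eqCJMS}.

If the sphere is filled evenly, then only the last codewords bear this full load, and the average codeword bears half of it. We fill the sphere from south to north instead. A codeword then has to avoid only those to its south, and we choose the number of codewords on each latitude so that every codeword bears nearly the full load. The price is that the code is not evenly spread, which increases the total number of potential conflicts. The outcome of this trade-off is governed by an extremal problem that does not involve $d$. We state it in Section~\ref{secModel}, reduce to it in Section~\ref{secReduction}, and estimate its value in Section~\ref{secMass}.

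\subsection{Related work}

The closest work is~\cite{CJMS}. From it we take the random discretization, the distance scale $d^{-1/2}\log d$, and the control of degrees and codegrees by a one-sided martingale inequality.

Our random process reweights the surviving vertices so that each weight is a martingale. This idea goes back to Johansson~\cite{Joh}, and Martinsson~\cite{Mar} applied it along a vertex ordering to bound the fractional chromatic number of degenerate triangle-free graphs. Allen, Dhawan, and Noel~\cite{ADN} obtained the sharp constant for degenerate graphs of girth five, and observed that their random model does not show the usual algorithmic gap of a factor two. Dhawan, Nguyen, and Rathi~\cite{DNR} treat locally sparse degenerate graphs with a larger constant. Our graphs have many short cycles and we cannot afford to lose a constant, so we prove the statement we need directly. The idea of reaching a threshold by advancing a front is also familiar from spatial coupling in coding theory~\cite{KRU}.

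For sphere packings of $\R^d$, Klartag~\cite{Kla} gained a factor of order $d^2$ over the covering bound, and a further factor $\log\log d$ was obtained in~\cite{AGZ,GGS}. These constructions use lattices, and we know of no analogue for spherical codes of fixed angle.

\section{The layered model}\label{secModel}

Write $\rho=\cos\theta$. Two points of $S_{d-1}$ \emph{conflict} if their inner product exceeds $\rho$.

We allow latitudes to be specified by any fixed number $b\ge1$ of coordinates. Let $D=d-b$. For fixed $y\in\R^b$, large $d$, and $u\in S_{D-1}$, put
\[
a(y)=\sqrt{\frac{1-\rho^2}{\rho d}}\;y,\qquad
x(y,u)=\left(a(y),\sqrt{1-|a(y)|^2}\;u\right)\in S_{d-1}.
\]
The \emph{latitude} $y$ is the set $\{x(y,u):u\in S_{D-1}\}$. We will see that random points of the latitudes $y$ and $y'$ conflict with probability $(1+o(1))M(y,y')s_d(\theta)$, where
\begin{equation}\label{eqM}
M(y,y')=(1-\rho^2)^{-b/2}\exp\left(\langle y,y'\rangle-\frac\rho2\left(|y|^2+|y'|^2\right)\right).
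\end{equation}

A \emph{profile} is a finite sequence $(y_1,m_1),\dots,(y_k,m_k)$, with $y_i\in\R^b$ not necessarily distinct and $m_i>0$, such that
\begin{equation}\label{eqProfile}
\sum_{i\le j}m_iM(y_i,y_j)\le1\qquad\text{for }j=1,\dots,k.
\end{equation}
Its \emph{mass} is $\sum_im_i$. Note that the sum in~\eqref{eqProfile} omits the latitudes that come after the $j$th. Let $m^*(\theta)$ be the supremum of the masses of all profiles, over all $b$ and $k$.

\begin{theorem}\label{thmReduction}
If there is a profile of mass $m$, then
\[
A(d,\theta)\ge\left(\frac m2-o(1)\right)\frac{d\log d}{s_d(\theta)} .
\]
\end{theorem}

\begin{theorem}\label{thmMass}
For every $\theta\in(0,\pi/2)$ we have $2c_\theta\le m^*(\theta)<2$.
\end{theorem}

Theorem~\ref{thmCodes} follows from Theorem~\ref{thmReduction} and the lower bound in Theorem~\ref{thmMass}.

\section{A lower bound on $A(d,\theta)$}\label{secReduction}

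The proof of Theorem~\ref{thmReduction} rests on two lemmas. The first contains all of the geometry.

\begin{lemma}\label{lemGeom}
Fix $y,y',y''\in\R^b$. Let $r=d^{-1/2}\log d$, and let $\bv$ be uniform on $S_{D-1}$. The following hold uniformly in $u,u'\in S_{D-1}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{g1} The point $x(y'',\bv)$ conflicts with $x(y,u)$ with probability $(1+o(1))M(y,y'')s_d(\theta)$.
\item\label{g2} If $|u-u'|\ge r$, then $x(y'',\bv)$ conflicts with both $x(y,u)$ and $x(y',u')$ with probability at most $e^{-\Omega(\log^2d)}s_d(\theta)$.
\item\label{g3} $\pr[\,|\bv-u|<r\,]\le e^{-(1/2-o(1))d\log d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqCap}, if $\tau=\rho+o(1)$ then
\begin{equation}\label{eqRatio}
\frac{s_D(\arccos\tau)}{s_d(\theta)}=(1+o(1))(1-\rho^2)^{-b/2}\left(\frac{1-\tau^2}{1-\rho^2}\right)^{(D-1)/2}.
\end{equation}

The conflict in~\ref{g1} occurs exactly when $\langle u,\bv\rangle>\tau$, where
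\[
\tau=\frac{\rho-\langle a(y),a(y'')\rangle}{\sqrt{(1-|a(y)|^2)(1-|a(y'')|^2)}}
=\rho-\frac{1-\rho^2}{\rho d}\,Q+O(d^{-2})
\]
and $Q=\langle y,y''\rangle-\frac\rho2(|y|^2+|y''|^2)$. Thus $(1-\tau^2)/(1-\rho^2)=1+2Q/d+O(d^{-2})$, and~\eqref{eqRatio} gives~\ref{g1}.

If both conflicts in~\ref{g2} occur, then $\langle u+u',\bv\rangle\ge2\rho-O(1/d)$. Also $|u+u'|\le\sqrt{4-r^2}$. Hence, for large $d$, we have $u+u'\ne0$ and
\[
\left\langle\frac{u+u'}{|u+u'|},\bv\right\rangle\ge\frac{\rho-O(1/d)}{\sqrt{1-r^2/4}}\ge\rho\left(1+\frac{r^2}9\right).
\]
Now apply~\eqref{eqRatio} with $\tau=\rho(1+r^2/9)$ and use $r^2d=\log^2d$.

The event in~\ref{g3} is that $\bv$ lies in a cap whose angular radius is acute and has sine at most $r$. By the integral formula in~\eqref{eqCap}, its probability is at most $\sqrt D\,r^{D-2}$.
\end{proof}

The second lemma finds a large independent set in a graph whose vertex classes are filled in order. We write $N(v)$ for the neighborhood of $v$, including $v$ itself.

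\begin{lemma}\label{lemGraph}
Fix $k$ and positive numbers $m_i$ and $W_{ij}$, $1\le i\le j\le k$, with $\sum_{i\le j}m_iW_{ij}<1$ for every $j$. Let $L,n,p$ be functions of $d$ with
\[
L\to\infty,\qquad n\le e^{L^2},\qquad e^{-o(L)}\le p\le L^{-3}.
\]
Let $G$ be a graph whose vertices are partitioned into classes $V_1,\dots,V_k$ of size $n$. Call two vertices $u,v$, possibly equal, \emph{close} if $|N(u)\cap N(v)\cap V_i|>L^{-4}pn$ for some $i$. Suppose that
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{h1} $|N(v)\cap V_i|\le W_{ij}\,pn$ whenever $v\in V_j$ and $i\le j$;
\item\label{h2} each vertex is close to at most $e^{-L}n$ vertices of each class.
\end{enumerate}
Then, for large $d$, the graph $G$ has an independent set of size $\sum_i\lfloor m_iL/p\rfloor$.
\end{lemma}

We will use Freedman's inequality~\cite[Theorem~4.1]{Fre} in the following form. If $X_0,\dots,X_T$ is a martingale whose increments are bounded above by $R$ and have conditional variances summing to at most $\Sigma$, then for $a>0$,
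\begin{equation}\label{eqFreedman}
\pr[X_T-X_0\ge a]\le\exp\left(-\frac{a^2}{2(\Sigma+Ra)}\right).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemGraph}]
Fix $\delta\in(0,1/2)$ so small that
\begin{equation}\label{eqDelta}
\frac{1+\delta}{1-\delta}\sum_{i\le j}m_iW_{ij}\le1-2\delta\qquad\text{for every }j.
\end{equation}
A \emph{test} is a pair $(S,\beta)$ of one of the following three kinds:
\begin{itemize}
\item $(V_i,1)$;
\item $(N(v)\cap V_i,\;W_{ij}p)$, where $v\in V_j$ and $i\le j$;
\item $(N(u)\cap N(v)\cap V_i,\;L^{-4}p)$, where $u$ and $v$ are not close.
\end{itemize}
There are $O(n^2)$ tests. In each of them $S$ lies in a single class and $\beta\ge e^{-o(L)}$.

For a non-negative function $w$ on the vertices, write $w(S)=\sum_{v\in S}w(v)$. Call $w$ \emph{good} if $w(S)\le(1+\delta)\beta$ for every test and $w(V_i)\ge1-\delta$ for every $i$. The function $w_0\equiv1/n$ satisfies $w_0(S)\le\beta$ for every test, and so it is good.

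The process has $k$ stages, of which the $i$th consists of $\lfloor m_iL/p\rfloor$ steps. Let $T=O(L/p)$ be the total number of steps. Suppose that step $t\in\{0,\dots,T-1\}$ belongs to stage $i$. If $w_t$ is not good, we do nothing and set $w_{t+1}=w_t$. Otherwise we choose $\bx_t\in V_i$ with probability proportional to $w_t$. For $v\in V_j$ with $j\ge i$ we then set
\[
q_t(v)=\frac{w_t(N(v)\cap V_i)}{w_t(V_i)},\qquad
w_{t+1}(v)=w_t(v)\cdot\frac{\1[\bx_t\notin N(v)]}{1-q_t(v)},
\]
and we leave the weights in $V_1,\dots,V_{i-1}$ unchanged. Since $w_t$ is good,
\begin{equation}\label{eqQ}
q_t(v)\le\frac{1+\delta}{1-\delta}\,W_{ij}\,p=O(p).
\end{equation}
As $q_t(v)$ is the conditional probability that $\bx_t\in N(v)$, each weight $w_t(v)$ is a martingale.

If $w_T$ is good, then so are all the earlier $w_t$, and a vertex was chosen at every step. Each chosen vertex had positive weight, so it was neither equal nor adjacent to an earlier one. It therefore suffices to show that $w_T$ is good with positive probability.

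The weight of a vertex $v\in V_j$ changes only in the stages $i\le j$. By~\eqref{eqDelta} and~\eqref{eqQ}, at all times
\[
n\,w_t(v)\le\exp\big((1+O(p))(1-2\delta)L\big)\le e^{(1-\delta)L}.
\]
With~\ref{h2}, this shows that for every vertex $u$ and every $j$,
\begin{equation}\label{eqClose}
w_t(\{v\in V_j:v\text{ is close to }u\})\le e^{-\delta L}.
\end{equation}

Fix a test $(S,\beta)$ with $S\subseteq V_j$. The martingale $w_t(S)$ can move only at a step $t$ of a stage $i\le j$ at which $w_t$ is good. Condition on the history before such a step. Then
\[
w_{t+1}(S)-w_t(S)=\sum_{v\in S}\frac{w_t(v)q_t(v)}{1-q_t(v)}-\sum_{v\in S}\frac{w_t(v)\,\1[\bx_t\in N(v)]}{1-q_t(v)} .
\]
The first sum is determined by the history and is $O(p\beta)$, while the second is non-negative. So the increment is at most $O(p\beta)$. Its variance is at most the second moment of the second sum, and hence at most
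\[
2\sum_{u,v\in S}w_t(u)w_t(v)\,\pr[\bx_t\in N(u)\cap N(v)].
\]
If $u$ and $v$ are not close, the probability here is at most $3L^{-4}p$, because $w_t$ is good. If they are close, it is at most $q_t(u)=O(p)$. By~\eqref{eqClose}, the variance is therefore
\[
O(p)\cdot\left(\beta^2L^{-4}+\beta e^{-\delta L}\right)=O(p\beta^2L^{-4}),
\]
where we used $\beta\ge e^{-o(L)}$. Over all $T$ steps, the conditional variances sum to $O(\beta^2L^{-3})$.

Since $p\le L^{-3}$, inequality~\eqref{eqFreedman} gives
\[
\pr[w_T(S)>(1+\delta)\beta]\le e^{-\Omega(L^3)},
\]
uniformly over the $O(e^{2L^2})$ tests. For the test $(V_i,1)$, the same variance bound and Chebyshev's inequality give $\pr[w_T(V_i)<1-\delta]=O(L^{-3})$. Thus $w_T$ is good with probability $1-o(1)$.
\end{proof}

We now apply Lemma~\ref{lemGraph} to a random sample from the latitudes of a profile.

\begin{proof}[Proof of Theorem~\ref{thmReduction}]
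Let $(y_i,m_i)_{i\le k}$ be a profile of mass $m$. Fix $\eps\in(0,1)$ and set
\[
L=\frac{1-\eps}2\,d\log d,\qquad n=\lceil e^{d^2}\rceil,\qquad p=s_d(\theta)=e^{-\Theta(d)}.
\]
These satisfy the growth conditions of Lemma~\ref{lemGraph}. Let $V_i$ consist of $n$ points $x(y_i,u)$, where all $kn$ of the \emph{directions} $u$ are independent and uniform on $S_{D-1}$. The points are almost surely distinct. Join two of them if they conflict. An independent set in this graph is a spherical code of angle $\theta$.

For each $i$ and each pair of vertices $v,v'$, consider three subsets of the latitude $y_i$: the points that conflict with $v$, those that conflict with both $v$ and $v'$, and those whose direction is at distance less than $r$ from that of $v$. Given $v$ and $v'$, the other points of $V_i$ are independent and uniform on the latitude. By Hoeffding's inequality, the fraction of $V_i$ in any one of these sets exceeds the normalized measure of the set by more than $n^{-1/3}$ with probability at most $\exp(-n^{1/3})$. There are $O(n^2)$ sets, so we may fix a sample for which this never happens. The error $n^{-1/3}$ is negligible compared with both $L^{-4}p$ and $e^{-L}$.

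Let $d$ be large. By Lemma~\ref{lemGeom}\ref{g1}, condition~\ref{h1} holds with $W_{ij}=(1+\eps)M(y_i,y_j)$. By Lemma~\ref{lemGeom}\ref{g2}, the directions of two close vertices are at distance less than $r$, and so Lemma~\ref{lemGeom}\ref{g3} gives condition~\ref{h2}. Finally, \eqref{eqProfile} gives $\sum_{i\le j}(1-\eps)m_iW_{ij}\le1-\eps^2$. Applying Lemma~\ref{lemGraph} with $(1-\eps)m_i$ in place of $m_i$, we obtain
\[
A(d,\theta)\ge(1-\eps)^2\,\frac m2\cdot\frac{d\log d}{s_d(\theta)}-k .
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Bounds on $m^*(\theta)$}\label{secMass}

In this section we prove Theorem~\ref{thmMass}. The first two subsections give the two terms of~\eqref{eqC}, and the third gives the upper bound.

\subsection{Profiles in one coordinate}

For $\xi\in\R$, define
\[
I(\xi)=\int_0^\xi e^{t^2/2}\,dt,\qquad\Psi(\xi)=\frac{e^{\xi^2/2}}{1+\frac2\pi I(\xi)^2}.
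\]

\begin{lemma}\label{lemSweep}
Let $\sigma=\sin(\theta/2)$ and let $Z$ be a standard normal random variable. Then
\[
m^*(\theta)\ge2\cos(\theta/2)\cdot\E[\Psi(\sigma Z)].
\]
\end{lemma}

\begin{proof}
We first solve~\eqref{eqProfile} with equality on an infinite grid, allowing negative masses. We then show that the negative masses can be avoided at no cost.

Take $b=1$ and let $g(y)=\sqrt{\sin\theta}\,e^{-\sigma^2y^2}$. Since $\sigma^2=(1-\rho)/2$,
\[
M(y,y')=\frac{e^{-(y-y')^2/2}}{g(y)g(y')}.
\]
Fix $h>0$. For $i,j\in\Z$ put $g_j=g(jh)$, $\kappa_j=e^{-(jh)^2/2}$, and $M_{ij}=M(ih,jh)=\kappa_{j-i}/(g_ig_j)$. With $\ii=\sqrt{-1}$, let
\[
G(\omega)=\sum_{j\in\Z}g_je^{-\ii j\omega},\qquad H(\omega)=\sum_{j\ge0}\kappa_je^{-\ii j\omega}.
\]
By Poisson summation, $2\operatorname{Re}H(\omega)=1+\sum_{j\in\Z}\kappa_je^{-\ii j\omega}\ge1$. So $G/H$ is smooth and periodic, and we may write $G/H=\sum_ja_je^{-\ii j\omega}$ with $(a_j)$ real and absolutely summable. Comparing coefficients gives
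\begin{equation}\label{eqConv}
\sum_{l\ge0}\kappa_la_{j-l}=g_j\qquad(j\in\Z).
\end{equation}
Put $f_j=a_jg_j$. By~\eqref{eqConv} and the symmetry $M_{ij}=M_{-j,-i}$,
\begin{equation}\label{eqSigned}
\sum_{i:\,i\le j}M_{ij}f_i=1\quad\text{for all }j,\qquad\quad\sum_{j:\,j\ge i}M_{ij}f_{-j}=1\quad\text{for all }i.
\end{equation}

We claim that $f_j\ge0$ for $j\le0$. Subtracting consecutive instances of~\eqref{eqConv} gives
\[
a_j=(g_j-g_{j-1})+\sum_{l\ge1}(\kappa_{l-1}-\kappa_l)\,a_{j-l}.
\]
The coefficients $\kappa_{l-1}-\kappa_l$ are positive and sum to $1$. If $\inf_{j\le0}a_j$ were negative, it would be attained at some $j\le0$. For that $j$ we would have $a_j\ge(g_j-g_{j-1})+a_j>a_j$, which proves the claim.

Now let $m_j=f_j$ for $j\le0$, and for $j=1,2,\dots$ in turn let
\[
m_j=g_j^2\cdot\max\Big\{0,\ 1-\sum_{i<j}M_{ij}m_i\Big\}.
\]
Write $\ell_j=\sum_{i\le j}M_{ij}m_i$. Since $M_{jj}=g_j^{-2}$, we have $0\le m_j\le g_j^2$ and $\ell_j\ge1$ for all $j$. Moreover, $\ell_j=1$ whenever $j\le0$ or $m_j>0$. In particular, any finitely many of the pairs $(jh,m_j)$ with $m_j>0$, listed in increasing order of $j$, form a profile. Hence $m^*(\theta)\ge\sum_jm_j$.

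For every $j$, either $\ell_j=1$ or $f_{-j}\ge0$, and so $f_{-j}\ell_j\ge f_{-j}$. By the second identity in~\eqref{eqSigned},
\[
m^*(\theta)\ge\sum_im_i=\sum_i\sum_{j\ge i}m_iM_{ij}f_{-j}=\sum_jf_{-j}\ell_j\ge\sum_jf_j .
\]
The double sum converges absolutely because $|m_iM_{ij}f_{-j}|\le g_i|a_{-j}|$.

By Parseval's identity and the substitution $\omega=h\xi$,
\[
\sum_jf_j=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}|hG(h\xi)|^2\,\operatorname{Re}\frac1{hH(h\xi)}\,d\xi ,
\]
and the integrand is non-negative. As $h\to0$ with $\xi$ fixed, the Riemann sums converge:
\begin{align*}
hG(h\xi)&\to\int_\R g(y)e^{-\ii\xi y}\,dy=\frac{\sqrt{\pi\sin\theta}}{\sigma}\,e^{-\xi^2/(4\sigma^2)},\\
hH(h\xi)&\to\int_0^\infty e^{-y^2/2-\ii\xi y}\,dy=e^{-\xi^2/2}\left(\sqrt{\pi/2}-\ii I(\xi)\right).
\end{align*}
The reciprocal of the last expression has real part $\sqrt{2/\pi}\,\Psi(\xi)$. Fatou's lemma now gives
\[
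m^*(\theta)\ge\frac{\sin\theta}{\sigma}\int_\R\Psi(\xi)\,\frac{e^{-\xi^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}\,d\xi=2\cos(\theta/2)\cdot\E[\Psi(\sigma Z)].\qedhere
\]
\end{proof}

\begin{lemma}\label{lemPsi}
For all $\xi\in\R$ we have $\Psi(\xi)\ge1-\xi^2/7$.
\end{lemma}

\begin{proof}
Since $\Psi$ is even and positive, it suffices to show that
\[
J(\xi)=\frac{e^{\xi^2/2}}{1-\xi^2/7}-1-\frac2\pi I(\xi)^2
\]
is non-negative for $0\le\xi<\sqrt7$. We have $J(0)=0$ and
\begin{align*}
e^{-\xi^2/2}J'(\xi)&=\frac{\xi}{1-\xi^2/7}+\frac{2\xi/7}{(1-\xi^2/7)^2}-\frac4\pi I(\xi)\\
&=\sum_{j\ge0}\left(t_j-\frac4\pi\right)\frac{\xi^{2j+1}}{2^jj!\,(2j+1)},
\end{align*}
where $t_j=(2j+9)(2j+1)2^jj!/7^{j+1}$. The values $t_0,\dots,t_3$ are $\frac97<\frac{66}{49}<\frac{520}{343}<\frac{5040}{2401}$, and $t_{j+1}/t_j\ge2(j+1)/7>1$ for $j\ge3$. Since $\frac97>\frac4\pi$, every coefficient of the series is positive.
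\end{proof}

Together, Lemmas~\ref{lemSweep} and~\ref{lemPsi} give
\begin{equation}\label{eqFirst}
m^*(\theta)\ge2\cos\frac\theta2\cdot\left(1-\frac17\sin^2\frac\theta2\right).
\end{equation}

\subsection{Profiles in many coordinates}

For $\theta$ near $\pi/2$ we do better by taking $b$ large. The next lemma lets us replace $M$ by a kernel that does not depend on $\theta$.

\begin{lemma}\label{lemExp}
Let $z_1,\dots,z_k\in\R^k$ and $m_1,\dots,m_k>0$ satisfy $\sum_{i\le j}m_ie^{\langle z_i,z_j\rangle}\le1$ for every $j$. Then $m^*(\theta)\ge\sum_im_i$.
\end{lemma}

\begin{proof}
In any dimension, let $\gamma$ be the centered Gaussian measure with covariance $\rho/(1-\rho^2)$ times the identity. With respect to $\gamma$, the function $M$ is Mehler's kernel. That is, $\mathcal Mf(y)=\int M(y,y')f(y')\,d\gamma(y')$ defines a Markov operator that multiplies the Hermite polynomials of total degree $l$ by $\rho^l$.

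Let $q$ be a large integer, and let $\psi:\R^q\to[-1,1]$ be the product of the signs of the coordinates. Put $\varphi=\mathcal M\psi$ and $\lambda=\int\psi\varphi\,d\gamma$. Since $\psi$ is odd in each coordinate, its Hermite expansion involves only degrees at least $q$. Hence
\[
\lambda>0,\qquad|\varphi|\le1,\qquad\int\psi\,d\gamma=\int\varphi\,d\gamma=0,\qquad\int\varphi^2\,d\gamma\le\rho^q\lambda.
\]
Let $R=\max_i|z_i|$, choose a positive integer $n\ge R^2/\lambda$, and take $b=qkn$. Split $y\in\R^b$ into blocks $y_{\alpha l}\in\R^q$, with $\alpha\le k$ and $l\le n$. Let $\nu_i$ be the probability measure on $\R^b$ whose density with respect to $\gamma$ is
\[
\prod_{\alpha,l}\left(1+\frac{z_{i\alpha}\,\psi(y_{\alpha l})}{\sqrt{\lambda n}}\right),
\]
where $z_{i\alpha}$ is the $\alpha$th coordinate of $z_i$. Each factor lies in $[0,2]$, and this remains true with $\varphi$ in place of $\psi$. As $M$ factors over the blocks,
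\[
\int M(y,y')\,d\nu_i(y')=\prod_{\alpha,l}\left(1+\frac{z_{i\alpha}\,\varphi(y_{\alpha l})}{\sqrt{\lambda n}}\right)\le e^{X_i(y)},
\quad\text{where}\quad X_i(y)=\sum_{\alpha,l}\frac{z_{i\alpha}\,\varphi(y_{\alpha l})}{\sqrt{\lambda n}}.
\]
Under $\nu_j$ the blocks are independent, and $\varphi(y_{\alpha l})$ has mean $z_{j\alpha}\sqrt{\lambda/n}$ and second moment at most $2\rho^q\lambda$. So $X_i$ has mean $\langle z_i,z_j\rangle$ and variance at most $2R^2\rho^q$.

Fix $\eps\in(0,1)$. If $q$ is large enough, then by Chebyshev's inequality there are compact sets $Y_j$ with $\nu_j(Y_j)\ge1-\eps$ such that $X_i\le\langle z_i,z_j\rangle+\eps$ on $Y_j$ for all $i$. Partition each $Y_i$ into finitely many Borel cells, so small that $M(y,y')\le e^\eps M(y,y'')$ whenever $y\in\bigcup_jY_j$ and $y',y''$ share a cell. From each cell $C$ of $Y_i$ with $\nu_i(C)>0$ choose one point, and give it mass $e^{-2\eps}m_i\nu_i(C)$. List the points chosen from $Y_1$ first, then those from $Y_2$, and so on.

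At a point $y$ chosen from $Y_j$, the sum in~\eqref{eqProfile} is at most
\[
e^{-\eps}\sum_{i\le j}m_i\int M(y,y')\,d\nu_i(y')\le\sum_{i\le j}m_ie^{\langle z_i,z_j\rangle}\le1.
\]
We have thus built a profile of mass at least $e^{-2\eps}(1-\eps)\sum_im_i$, and we let $\eps\to0$.
\end{proof}

To apply the lemma, let $x_i=i/(k+1)$ for $1\le i\le k$. Consider the functions $z_i(t)=\1[t>x_i]-t$ in the Hilbert space $L^2\big((0,1),\frac{dt}{t(1-t)}\big)$, and identify their span with $\R^k$. For $i\le j$,
\[
\langle z_i,z_j\rangle=\int_0^{x_i}\frac{t}{1-t}\,dt-(x_j-x_i)+\int_{x_j}^1\frac{1-t}t\,dt=-1-\log(1-x_i)-\log x_j .
\]
With $m_i=e(1-x_i)/(k+1)$ we get
\[
\sum_{i\le j}m_ie^{\langle z_i,z_j\rangle}=\frac{j}{(k+1)x_j}=1,\qquad\sum_{i\le k}m_i=\frac e2\cdot\frac k{k+1}.
\]
Letting $k\to\infty$ gives $m^*(\theta)\ge e/2$. Together with~\eqref{eqFirst}, this proves the lower bound in Theorem~\ref{thmMass}, and hence Theorems~\ref{thmKiss} and~\ref{thmCodes}.

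\subsection{An upper bound on the mass of a profile}

It remains to show that $m^*(\theta)<2$. From now on $\gamma$ is the standard Gaussian measure on $\R^b$, and norms and inner products of functions are taken in $L^2(\gamma)$.

We use the formula of Bou\'e and Dupuis~\cite{BD}, in the manner of Borell's proof of the Pr\'ekopa--Leindler inequality~\cite{Bor}. Eldan and Lee~\cite{EL} used related stochastic methods for the class of functions that arises below. Let $B$ be a standard Brownian motion in $\R^b$. A \emph{drift} is a progressively measurable process $u$ with $\mathcal E(u)=\E\int_0^1|u_t|^2\,dt<\infty$, and we write $X^u=B_1+\int_0^1u_t\,dt$. The formula states that for bounded measurable $\Phi$,
\begin{equation}\label{eqBD}
\log\int e^\Phi\,d\gamma=\sup_u\left(\E\,\Phi(X^u)-\tfrac12\mathcal E(u)\right).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmMass}]
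For $y\in\R^b$, let $F_y$ be the density with respect to $\gamma$ of the Gaussian measure with mean $y\sin\theta$ and covariance $1-\rho$ times the identity. A Gaussian integration gives $\langle F_y,F_{y'}\rangle=M(y,y')$. Also, $\log F_y(x)+\beta|x|^2/2$ is affine in $x$, where $\beta=\rho/(1-\rho)$. Sums of log-convex functions are log-convex, so every finite positive combination $f$ of the $F_y$ is bounded and satisfies
\begin{equation}\label{eqSemi}
2\log f(x')-\log f(x)\le\log f(2x'-x)+\beta|x-x'|^2\qquad(x,x'\in\R^b).
\end{equation}

Take a profile of mass $m>1$. Splitting one entry in two if necessary, we may assume that its first $l$ entries have total mass $1$. Let $f=\sum_{i\le l}m_iF_{y_i}$ and $g=\sum_{i>l}m_iF_{y_i}$, so that $\int f\,d\gamma=1$ and $\int g\,d\gamma=m-1$. Multiplying~\eqref{eqProfile} by $2m_j$ and summing, first over $j\le l$ and then over $j>l$, gives
\[
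\|f\|^2\le2,\qquad\|g\|^2+2\langle f,g\rangle\le2(m-1).
\]
Therefore $\|f+g-m\|^2\le2m-m^2$, and in particular $m\le2$.

Suppose that there is a sequence of profiles with $m\to2$. Along it $\|f+g-2\|\to0$, so $\langle g,f+g\rangle\to2$ and
\[
0\le\langle f,g\rangle\le2(m-1)-\langle g,f+g\rangle\to0 .
\]
It follows that $\int f\,|2-f|\,d\gamma\to0$. Since $\int f\,d\gamma=1$ and $\|f\|^2\le2$, the distribution of $f$ converges to the uniform distribution on $\{0,2\}$. So for any $K>0$ there is a profile for which the sets $P=\{f\le e^{-K}\}$ and $Q=\{f\ge1\}$ both have measure at least $1/3$.

Let $\Phi_1=K\1_P$, $\Phi_2=-K\1_{Q^c}$, and $\Phi_3=\log\max\{f,1\}$. Then for all $x,x'$,
\[
\Phi_1(x)+\Phi_2(x')\le\Phi_3(2x'-x)+\beta|x-x'|^2 .
\]
Indeed, this follows from~\eqref{eqSemi} if $x\in P$ and $x'\in Q$, and otherwise the left side is at most $0$. Note also that $\int e^{\Phi_3}\,d\gamma\le2$. For any two drifts $u,v$ we have $2X^v-X^u=X^{2v-u}$, and so~\eqref{eqBD} gives
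\begin{align*}
\E\,\Phi_1(X^u)+\E\,\Phi_2(X^v)&\le\log2+\tfrac12\mathcal E(2v-u)+\beta\,\mathcal E(u-v)\\
&\le\log2+\tfrac C2\big(\mathcal E(u)+\mathcal E(v)\big),
\end{align*}
where $C=5+4\beta$. Optimizing over $u$ and $v$ with~\eqref{eqBD}, we conclude that
\[
K-2C\log3\le C\log\int e^{\Phi_1/C}\,d\gamma+C\log\int e^{\Phi_2/C}\,d\gamma\le\log2 .
\]
As $C$ depends only on $\theta$, this is a contradiction for large $K$.
\end{proof}

\end{document}
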